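\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\inb}{\mathrm{in}}
\newcommand{\outb}{\mathrm{out}}

\title{A Simpler Algorithm for the All Pairs Non-decreasing Paths Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that the All Pairs Non-decreasing Paths (APNP) problem on real-weighted simple digraphs with $n$ vertices can be solved in $\tilde O(n^{(3+\omega)/2})$ time, where $\omega$ is the exponent of matrix multiplication. This bound is due to Duan, Jin and Wu (2019). Their algorithm recursively divides the edges into three classes by degree and relaxes each class with a different procedure. Ours is a single sweep that treats all edges alike and maintains one invariant with one table of counters. It is deterministic, and apart from sorting and graph search it uses only ordinary matrix multiplication.
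\end{abstract}

\section{Introduction}\label{sec:intro}

A path in an edge-weighted digraph is \emph{non-decreasing} if no edge on it is lighter than the preceding one. Its \emph{weight} is the weight of its final edge. If edges are train connections and weights are their times, then these paths are the feasible journeys, and a lightest one arrives first.

The \emph{single source} problem asks for lightest non-decreasing paths from one given vertex. It goes back to Minty~\cite{Minty}, and Vassilevska Williams~\cite{VW} solved it in linear time on the word RAM.

The \emph{All Pairs Non-decreasing Paths} (APNP) problem asks for them between every two vertices. The first truly subcubic bound, $\tilde O(n^{(15+\omega)/6})$, also appears in~\cite{VW}. Here $n$ is the number of vertices and $\omega<2.373$ is the exponent of matrix multiplication~\cite{LeGall}. The matrix product algorithm of Duan and Pettie~\cite{DP} lowers this to $\tilde O(n^{(9+\omega)/4})$, and Duan, Gu and Zhang~\cite{DGZ} reached $\tilde O(n^{2.78})$. Duan, Jin and Wu~\cite{DJW} then obtained $\tilde O(n^{(3+\omega)/2})$, which a recent paper still lists as the best bound known~\cite{NTV}. It equals the bound of~\cite{DP} for the $(\max,\min)$-product and for all pairs bottleneck paths, both of which reduce to APNP~\cite{VW}.

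Simple algorithms exist for related tasks. Kowaluk and Lingas~\cite{KL} reduce non-decreasing paths to unweighted reachability, although to our knowledge this does not give the above bound on general digraphs. For undirected graphs, a separate theorem of~\cite{DJW} gives $\tilde O(n^2)$ time, and Axiotis et al.~\cite{ABB} found a simple algorithm for that case. For the directed bound we know of no proof other than the original one.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{DJW}.

\begin{theorem}\label{thm:main}
APNP on a simple digraph with $n$ vertices and arbitrary real weights can be solved deterministically in $\tilde O(n^{(3+\omega)/2})$ time. Afterwards an optimal path between any two vertices can be reported in time proportional to its number of edges.
\end{theorem}

The algorithm of~\cite{DJW} is a Dijkstra-type search. It splits the edges recursively by the bits of their weights, and at each level classifies them as low, high-high or high-low according to degrees. Low edges are relaxed directly, high-high edges by a rectangular $(\min,\le)$-product, and high-low edges by a second, dynamically updated matrix product. Each class has its own proof of correctness and its own time bound.

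Our proof has no classification, no $(\min,\le)$-product and no tentative distances. We cut the edges into small bundles once, at both endpoints, and examine an edge when the later of its two bundles begins. It then makes no difference which endpoint has the larger degree, so one rule covers every edge. The degree hierarchy is replaced by the observation that only $2n$ bundles are in progress at any time (Lemma~\ref{lem:frontier}).

This arrangement is our contribution, and the ingredients have earlier sources. The bundles are the balancing technique of Duan and Pettie~\cite{DP}. The high-low procedure of~\cite{DJW} is the source of counting edges to unreached vertices by a matrix product, correcting the counts edge by edge, keeping waiting lists, and charging scans to output pairs. The underlying sweep is the directed form of the basic undirected algorithm in~\cite{DJW}, and our treatment of ties follows their appendix. The binary schedule of products is the usual one from on-line multiplication~\cite{FS}; in~\cite{DJW} such a schedule is applied to the weights. Our invariant resembles the ``no edge from black to white'' invariant of garbage collection~\cite{DLMSS}. Everything we use from these works is proved below.

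\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes notation and gives the cubic algorithm that we accelerate. Section~\ref{sec:tech} introduces the bundles and the counters. Section~\ref{sec:main} states the algorithm and proves Theorem~\ref{thm:main}. Appendix~\ref{app:ties} shows how to order edges of equal weight.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

\paragraph*{APNP problem}
The input is a simple digraph $G=(V,E)$ with $n$ vertices and weights $w\colon E\to\mathbb R$. We only compare weights. For $s\ne v$, let $\OPT(s,v)$ be the least weight of a non-decreasing path from $s$ to $v$, or $+\infty$ if there is none.\footnote{If nonempty closed paths are also wanted, $\OPT(s,s)$ is the least $w(u,s)$ over edges $(u,s)$ with $\OPT(s,u)\le w(u,s)$. This takes $O(n^2)$ extra time in total.} We call $s$ the \emph{source}. Paths may repeat vertices. This does not affect $\OPT$, since deleting a cycle keeps a path non-decreasing and does not increase its weight.

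\paragraph*{The edge list}
We work with a list of $m\le 2|E|$ edges, in non-decreasing order of weight, with the following property.
\begin{quote}
$(\ast)$ Whenever $\OPT(s,v)$ is finite, some optimal path from $s$ to $v$ is a subsequence of the list.
\end{quote}
If the weights are distinct, sorting $E$ gives such a list. In general, Lemma~\ref{lem:ties} builds one in $\tilde O(n^2)$ time, listing some edges twice. From now on an ``edge'' is an entry of the list, and ``before'' and ``after'' refer to the list order.

\paragraph*{Matrix multiplication}
As in~\cite{DJW}, $\omega\in[2,3]$ is an exponent for which two $r\times r$ matrices of $O(\log n)$-bit integers can be multiplied in $\tilde O(r^\omega)$ time. (If $\omega$ is read as the infimum of such exponents, an arbitrarily small constant is added to it, here as there.)

\begin{lemma}\label{lem:mm}
If $1\le r\le\min(k,2n)$, then an $n\times r$ matrix and an $r\times k$ matrix can be multiplied in $\tilde O(kn^{\omega-1})$ time.
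\end{lemma}
\begin{proof}
Perform $O(nk/r^2)$ products of $r\times r$ blocks. They cost $\tilde O(nkr^{\omega-2})$, and $r\le 2n$.
\end{proof}

\subsection{Na\"ive algorithm}

Algorithm~\ref{alg:naive} sweeps the list and keeps, for each vertex $v$, the set $R_v$ of sources that have reached $v$. The sets are stored as bit arrays, and they only grow.

\begin{algorithm}[ht]
\caption{Na\"ive sweep}\label{alg:naive}
\begin{algorithmic}[1]
\State $R_v\gets\{v\}$ for all $v$, and $d(s,v)\gets+\infty$ for all $s\ne v$
\For{each edge $e=(u,v)$ in list order}
  \For{each $s\in R_u\setminus R_v$}
    \State add $s$ to $R_v$; \ $d(s,v)\gets w(e)$; \ $p(s,v)\gets e$
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:naive}
Algorithm~\ref{alg:naive} ends with $d=\OPT$. If $d(s,v)$ is finite, following the edges $p(s,\cdot)$ backwards from $v$ gives an optimal path.
\end{lemma}
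\begin{proof}
By induction on $t$, after $t$ edges a source $s\ne v$ is in $R_v$ exactly when some path from $s$ to $v$ is a subsequence of those $t$ edges. Every such path is non-decreasing, so $(\ast)$ gives $d=\OPT$. If $p(s,v)=(u,v)$, then either $u=s$ or $p(s,u)$ comes before $p(s,v)$. Hence the pointers trace a non-decreasing path from $s$ of weight $d(s,v)$.
\end{proof}

\subsection{Outline of our algorithm}

The sweep makes fewer than $n^2$ insertions, but it spends $\Theta(n)$ time per edge looking for them. We will instead prepare a list $L_e$ of sources for each edge $e=(u,v)$, so that $L_e$ contains $R_u\setminus R_v$ when the sweep gets to $e$.

The edges entering a vertex, and those leaving it, are grouped into bundles of size at most $\Delta$. For each pair $(s,v)$ we put $s$ on the lists of at most two bundles. One is the bundle leaving $v$ that is in progress when $s$ reaches $v$, which is known at that moment. The other is the bundle entering $v$ through which $s$ reaches $v$. It has to be recognized in advance, and this is the job of matrix multiplication. The lists thus have total length $O(n^2\Delta)$.

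\section{Basic techniques}\label{sec:tech}

\subsection{Balancing}

Fix an integer $\Delta$ with $1\le\Delta\le n$. For each vertex $v$, take the edges leaving $v$ in list order and cut them into consecutive groups of $\Delta$, the last of which may be smaller. These are the \emph{out-bundles} of $v$. Cut the edges entering $v$ into \emph{in-bundles} in the same way. The total number of bundles is
\[
N\le 2n+2m/\Delta=O(n^2/\Delta).
\]
Number the bundles $1,\dots,N$ in the order of their first edges, breaking ties arbitrarily.

Every edge $e$ lies in one out-bundle $\outb(e)$ and one in-bundle $\inb(e)$, and we say that it \emph{joins} them. Let $A_{i,j}=A_{j,i}$ be the number of edges joining bundles $i$ and $j$. We store the bundles, but not the whole matrix $A$.

\begin{lemma}\label{lem:frontier}
For every $j$, at most $2n$ of the bundles $1,\dots,j$ are joined to a bundle numbered above $j$.
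\end{lemma}
\begin{proof}
Let $i<i'\le j$ be two out-bundles, or two in-bundles, of the same vertex. Each edge of $i$ comes before the first edge of $i'$, so both bundles containing it are numbered below $i'$. Thus among $1,\dots,j$, only the last out-bundle and the last in-bundle of each vertex can be joined to a bundle above $j$.
\end{proof}

\subsection{Counting live neighbors}

The algorithm will \emph{open} the bundles in the order $1,\dots,N$. On opening, a bundle becomes \emph{live} for some set $S$ of sources. Later it may be \emph{killed} for one source at a time, and it is never revived. Unopened bundles are not live. When bundle $j$ opens, we need to know for every source $s$ whether $j$ is joined to an earlier bundle that is live for $s$.

Algorithm~\ref{alg:count} provides this information. It keeps two $n\times N$ matrices, both initially zero. The matrix $Y$ records which bundles were live on opening, and $C$ holds the counters. Intervals are intervals of integers, and a subscript $\ast$ selects all rows.

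\begin{algorithm}[ht]
\caption{Maintaining the counters}\label{alg:count}
\begin{algorithmic}[1]
\Procedure{Open}{$j,S$}
  \State for each $s\in S$, make $j$ live for $s$ and set $Y_{s,j}\gets1$
  \State $k\gets$ the largest power of two dividing $j$; \ $I\gets(j-k,j]$; \ $J\gets(j,j+k]\cap[1,N]$
  \State $C_{\ast,J}\gets C_{\ast,J}+Y_{\ast,I}\,A_{I,J}$
\EndProcedure
\Procedure{Kill}{$s,i$} \Comment{called only when $i$ is live for $s$}
  \State make $i$ not live for $s$
  \State for each edge of $i$, decrease $C_{s,j}$ by $1$, where $j$ is the other bundle of that edge
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:count}
Immediately after bundle $j$ is opened, $C_{s,j}$ is the number of edges that join $j$ to an earlier bundle live for $s$.
\end{lemma}
\begin{proof}
Call the intervals $(a2^t,(a+1)2^t]$ \emph{dyadic}. When a bundle $h$ is opened, $I$ and $J$ are the two halves of the dyadic interval with midpoint $h$, truncated at $N$. For $i<j$, exactly one dyadic interval has $i$ in its left half and $j$ in its right half, and its midpoint satisfies $i\le h<j$. So $Y_{s,i}A_{i,j}$ is added to $C_{s,j}$ exactly once, after $Y_{s,i}$ is set and before $j$ opens. If $i$ has been killed for $s$, that call subtracted $A_{i,j}$, which cancels this term.
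\end{proof}

\begin{lemma}\label{lem:counttime}
A call to \textsc{Kill} takes $O(\Delta)$ time. All calls to \textsc{Open} together take $\tilde O(Nn^{\omega-1})$ time.
\end{lemma}
\begin{proof}
The first claim is immediate. In a call to \textsc{Open}, Lemma~\ref{lem:frontier} shows that $A_{I,J}$ has at most $\min(k,2n)$ nonzero rows. We build these rows from the edges of the bundles in $J$ in $O(kn)$ time, and use only the matching columns of $Y$. By Lemma~\ref{lem:mm} the call costs $\tilde O(kn^{\omega-1})$. Each power of two $k\le N$ occurs in at most $N/k$ calls, so the values of $k$ sum to $O(N\log N)$.
\end{proof}

\section{Main algorithm and analysis}\label{sec:main}

\subsection{Main algorithm}

Algorithm~\ref{alg:main} opens each bundle just before its first edge is processed. An out-bundle becomes live for the sources that have already reached its vertex, and an in-bundle for those that have not. An edge is a \emph{conflict} for $s$ if both of its bundles are live for $s$. We remove a conflict as soon as it appears, by killing its in-bundle for $s$ and putting $s$ on the lists of all edges in that bundle.

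\begin{algorithm}[ht]
\caption{Main algorithm}\label{alg:main}
\begin{algorithmic}[1]
\State initialize $R$ and $d$ as in Algorithm~\ref{alg:naive}, and let every list $L_e$ be empty
\For{each edge $e=(u,v)$ in list order}
  \For{each bundle $j$ whose first edge is $e$, in increasing order}
    \State $S\gets R_u$ if $j=\outb(e)$, and $S\gets V\setminus R_v$ if $j=\inb(e)$
    \State \Call{Open}{$j,S$} \label{ln:open}
    \For{each $s\in S$ with $C_{s,j}>0$}
      \For{each edge $f$ of $j$} \label{ln:scan}
        \If{$\outb(f)$ and $\inb(f)$ are both live for $s$}
          \State \Call{Kill}{$s,\inb(f)$}; \ append $s$ to $L_g$ for every $g\in\inb(f)$ \label{ln:kill}
        \EndIf
      \EndFor
    \EndFor
  \EndFor
  \For{each $s$ in $L_e$} \label{ln:list}
    \If{$s\in R_u\setminus R_v$}
      \State add $s$ to $R_v$; \ $d(s,v)\gets w(e)$; \ $p(s,v)\gets e$
      \State append $s$ to $L_g$ for every $g$ in the last opened out-bundle of $v$, if any \label{ln:push}
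    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

We call one execution of the loop at Line~\ref{ln:scan} a \emph{scan}. A scan for $s$ does not affect the counters or live bundles of any other source.

\subsection{Correctness}

\begin{lemma}\label{lem:invariant}
Every scan kills at least one bundle. Whenever Line~\ref{ln:list} is reached, there are no conflicts.
\end{lemma}
\begin{proof}
Initially there are no conflicts, and only Line~\ref{ln:open} can create them. Suppose there are none just before $j$ opens. Then any conflict just afterwards is an edge of $j$. By Lemma~\ref{lem:count}, a source $s$ has such a conflict exactly when $s\in S$ and $C_{s,j}>0$. These are the sources for which $j$ is scanned, and the scan removes all their conflicts by killing bundles.
\end{proof}

\begin{lemma}\label{lem:correct}
When Line~\ref{ln:list} is reached for $e=(u,v)$, the list $L_e$ contains every $s\in R_u\setminus R_v$. Hence Algorithms~\ref{alg:naive} and~\ref{alg:main} make the same insertions at every edge.
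\end{lemma}
\begin{proof}
Let $s\in R_u\setminus R_v$. Both bundles of $e$ have been opened, and by Lemma~\ref{lem:invariant} one of them is not live for $s$.

Suppose it is $\inb(e)$. Since $s\notin R_v$, this bundle was live for $s$ on opening. It has therefore been killed for $s$, and Line~\ref{ln:kill} put $s$ on $L_e$.

Suppose it is $\outb(e)$. Out-bundles are never killed, so $s$ entered $R_u$ after $\outb(e)$ opened. At that moment $\outb(e)$ was the last opened out-bundle of $u$, because the next one begins after $e$. So Line~\ref{ln:push} put $s$ on $L_e$.
\end{proof}

\subsection{Running time}

\begin{lemma}\label{lem:kills}
There are at most $n^2$ calls to \textsc{Kill}.
\end{lemma}
\begin{proof}
Suppose Line~\ref{ln:kill} kills $\inb(f)$ for $s$, where $f=(x,y)$. The edge $f$ lies in the bundle just opened, so it has not been processed yet. Since $\outb(f)$ is live for $s$, we have $s\in R_x$. By Lemma~\ref{lem:correct}, $s$ is in $R_y$ once $f$ has been processed. Since $\inb(f)$ is live for $s$, the source $s$ was not in $R_y$ before the first edge of $\inb(f)$. The edge $p(s,y)$ that adds $s$ to $R_y$ therefore belongs to $\inb(f)$. So the pair $(s,y)$ determines the killed bundle, and a bundle is killed at most once for each source.
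\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:naive} and~\ref{lem:correct}, Algorithm~\ref{alg:main} computes $\OPT$ and the pointers needed to report paths.

There are at most $n^2$ kills by Lemma~\ref{lem:kills}, and hence at most $n^2$ scans by Lemma~\ref{lem:invariant}. There are also at most $n^2$ insertions into the sets $R_v$. Each kill, scan and insertion costs $O(\Delta)$, which includes appending entries to the lists and reading them later at Line~\ref{ln:list}.

The calls to \textsc{Open} cost $\tilde O(Nn^{\omega-1})$ by Lemma~\ref{lem:counttime}. What remains is $O(n)$ time per bundle, and $\tilde O(n^2)$ time to build and traverse the edge list. As $N=O(n^2/\Delta)$, the total is
\[
\tilde O\!\left(n^2\Delta+\frac{n^{1+\omega}}{\Delta}\right).
\]
Taking $\Delta=\lceil n^{(\omega-1)/2}\rceil$ gives $\tilde O(n^{(3+\omega)/2})$.
\end{proof}

\appendix

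\section{Handling equal weights}\label{app:ties}

The construction below is that of~\cite{DJW}, with spanning trees in place of their stars, so that only edges of $G$ are listed.

\begin{lemma}\label{lem:ties}
A list of at most $2|E|$ edges of $G$ that is in non-decreasing order of weight and satisfies $(\ast)$ can be computed in $\tilde O(n^2)$ time.
\end{lemma}
\begin{proof}
Go through the distinct weights $c$ in increasing order. Let $G_c$ consist of the edges of weight $c$ and their endpoints. Compute its strongly connected components, in topological order, in time linear in its size~\cite{Tarjan}. For each component in turn, choose a root and list
\begin{enumerate}
\item the edges of a spanning tree of the component directed towards the root, deepest first;
\item the edges of a spanning tree of the component directed away from the root, shallowest first;
\item the edges of $G_c$ that leave the component.
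\end{enumerate}
No edge is listed more than twice.

A path in $G_c$ visits components in topological order. Replace its part inside each component by the route to the root along the first tree and back out along the second. The new path has the same endpoints and is a subsequence of the edges listed for $c$. Now take an optimal path in $G$ and reroute each maximal run of equal weights in this way. The result is a subsequence of the list, has the same endpoints, and is no heavier. This proves $(\ast)$.
\end{proof}

\end{document}
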